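\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\f}{\frac}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}
\title[A Criterion for Normality]{A Necessary and Sufficient Condition for Normal Derivative Behavior of OPUC}
\author{Claude}
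\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that OPUC obey $\norm{\varphi_n'}/n\to1$ (normal behavior) if and only if the reciprocals of the
distances from the zeros of $\varphi_n$ to the unit circle have sum $o(n^2)$. There is no hypothesis on the
measure. We determine all monotone majorants of the Verblunsky coefficients that force normality. In particular,
$\limsup n\abs{\alpha_n}<1$ suffices, and the constant is sharp. We also find all normal doubling measures.
Finally, we show that a bounded Szeg\H{o} weight need not be normal, and that normality does not pass to second
derivatives.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Asymptotics for derivatives of orthogonal polynomials on the unit circle (OPUC) are usually proven under
regularity assumptions on the weight (see, for example, Nevai \cite{Nev}). This paper treats an $L^2$ problem,
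introduced by Mart\'{\i}nez-Finkelshtein and Simon \cite{MFS}, for which one can give a criterion valid for all
measures. Let $\mu$ be a nontrivial probability measure on $\partial\bbD$, with monic and orthonormal polynomials
$\Phi_n$, $\varphi_n$ and Verblunsky coefficients $\{\alpha_n\}_{n=0}^\infty$. Our conventions are those of
\cite{OPUC1,OPUC2}, and $\norm{\,\cdot\,}$ is the norm of $L^2(d\mu)$.

\begin{definition}[\cite{MFS}]
The measure $\mu$ is called {\it normal\/} if $\norm{\varphi_n'}/n\to1$.
\end{definition}

The notion is used in the study of Sobolev polynomials with varying inner products \cite{MFS,MS}. The basic
result of \cite{MFS} (Theorems~3.1 and~4.1 there) is
\begin{equation}\label{old}
\sum_{n=0}^\infty\abs{\alpha_n}<\infty\quad\Longrightarrow\quad\mu\text{ is normal}
\quad\Longrightarrow\quad\alpha_n\to0
\end{equation}
Examples in \cite{MFS} show that neither arrow can be reversed. Our main theorem replaces \eqref{old} by an
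equivalence. Let $\{\zeta_k^{(n)}\}_{k=1}^n$ be the zeros of $\varphi_n$, counted with multiplicity, and put
\begin{equation}\label{Z}
Z_n=\sum_{k=1}^n\f{1}{1-\abs{\zeta_k^{(n)}}^2},\qquad
\tau_n=\f1{n^2}\biggl(Z_n+\f1n\sum_{j=1}^{n-1}Z_j\biggr)
\end{equation}

\begin{theorem}\label{Tmain}
A nontrivial probability measure on $\partial\bbD$ is normal if and only if
\begin{equation}\label{crit}
\lim_{n\to\infty}\f{Z_n}{n^2}=0
\end{equation}
Moreover, there is an absolute constant $C$ so that, for all $\mu$ and all $n\geq1$,
\begin{equation}\label{twosided}
\f{Z_n}{n^2}\leq\biggl\|\f{\varphi_n'}{n}\biggr\|^2\leq1+C(\tau_n^{1/4}+\tau_n)
\end{equation}
\end{theorem}

\begin{remarks}
1. The first inequality in \eqref{twosided} is from \cite[Sect.~2]{MFS}. It comes from keeping only the diagonal
terms in the formula
\begin{equation}\label{double}
\norm{\varphi_n'}^2=\sum_{j,k=1}^n\f1{1-\ol{\zeta_j^{(n)}}\,\zeta_k^{(n)}}
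\end{equation}
Theorem~\ref{Tmain} says that these terms, which do not involve the arguments of the zeros, decide normality. It
also shows that, for each $\gamma\geq1$, $\norm{\varphi_n'}=O(n^\gamma)$ if and only if $Z_n=O(n^{2\gamma})$.

\smallskip
2. The lower degrees cannot be left out of $\tau_n$. For each $n$ there is a measure with
$\Phi_n(z)=(z-\f12)^n$, and it has $Z_n=\f43n$ but $\norm{\varphi_n'}^2=\f43n^2$.

\smallskip
3. Alfaro, Bello-Hern\'andez, and Montaner \cite{ABM} showed that $\alpha_n\to0$ if and only if
$\sum_k(1-\abs{\zeta_k^{(n)}})\to\infty$. So $\mu$ is in the Nevai class exactly when the {\it arithmetic\/} mean
of the numbers $n(1-\abs{\zeta_k^{(n)}})$ tends to infinity, and it is normal exactly when their
{\it harmonic\/} mean does.
\end{remarks}

Zeros within distance $O(1/n)$ of $\partial\bbD$ are known to govern pointwise questions. For Szeg\H{o} measures,
Bessonov and Denisov \cite{BD} proved that, at almost every $\xi$, Szeg\H{o} asymptotics for
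$\abs{\varphi_n(\xi)}$ is equivalent to $n\min_k\abs{\xi-\zeta_k^{(n)}}\to\infty$. Lubinsky \cite{Lub} has
related results for regular measures with a positive continuous weight on an arc.

Next, we give the optimal form, for monotone majorants, of the first implication in \eqref{old}. For a sequence
$\{a_j\}_{j=0}^\infty$ in $[0,1)$, let
\begin{equation}\label{M}
M_n=\sum_{k=0}^{n-1}\,\prod_{j=k}^{n-1}\f{1+a_j}{1-a_j}
\end{equation}

\begin{theorem}\label{Tmon}
If $1>a_0\geq a_1\geq\dots\geq0$, the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] Every measure with $\abs{\alpha_n}\leq a_n$ for all $n$ is normal.
\item[{\rm(b)}] The measure with $\alpha_n=a_n$ for all $n$ is normal.
\item[{\rm(c)}] $M_n=o(n^2)$.
\end{itemize}
\end{theorem}

Without monotonicity, we have:

\begin{theorem}\label{Tlog}
Suppose that, for some $c\in[0,1)$ and $C<\infty$,
\begin{equation}\label{log}
\sum_{j=k}^{n-1}\abs{\alpha_j}\leq c\log\f nk+C,\qquad1\leq k<n
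\end{equation}
Then $\mu$ is normal if and only if $\alpha_n\to0$. This is false for $c=1$.
\end{theorem}

The case $c=0$ is the first half of \eqref{old}. The sparse sequences of \cite[Thm.~6.1]{MFS} obey \eqref{log}
for every $c>0$, so they are covered too.

There is also a criterion in terms of $\mu$ itself. We identify arcs with intervals of $\theta$, and call $\mu$
{\it doubling\/} if $\mu(2I)\leq C\mu(I)$ for all arcs $I$.

\begin{theorem}\label{Tdoub}
{\rm(a)} Every normal measure obeys
\begin{equation}\label{sym}
\f{\mu((\theta,\theta+h])}{\mu((\theta-h,\theta])}\to1\quad\text{in Lebesgue measure as }h\downarrow0
\end{equation}
{\rm(b)} A doubling measure is normal if and only if it obeys \eqref{sym}. In that case, for every $k\geq1$,
\begin{equation}\label{higher}
\lim_{n\to\infty}\,\norm{n^{-k}z^k\varphi_n^{(k)}-\varphi_n}=0
\end{equation}
\end{theorem}

By Lebesgue's differentiation theorem, \eqref{sym} holds whenever the a.c.\ weight is positive almost everywhere.
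So, for instance, all Muckenhoupt $A_\infty$ weights are normal. Among them are the weights
$g(z)\prod_k\abs{z-\xi_k}^{2c_k}$, with distinct $\xi_k\in\partial\bbD$, $c_k>-\f12$, and $\log g\in L^\infty$.
The case of Lipschitz $g$ is \cite[Thm.~10.1]{MFS}. For measures that are not doubling, we do not know how to
express \eqref{crit} through the masses of arcs.

The paper is organized as follows. Section~\ref{s2} collects known formulae and proves a local lemma.
Section~\ref{s3} proves Theorem~\ref{Tmain}, Section~\ref{s4} proves Theorems~\ref{Tmon} and~\ref{Tlog}, and
Section~\ref{s5} proves Theorem~\ref{Tdoub}. The last two sections show that neither assertion of
Theorem~\ref{Tdoub}(b) holds for general measures. Section~\ref{s6} constructs a bounded Szeg\H{o} weight that
is not normal, so that \cite[Thm.~5.1]{MFS} needs an additional hypothesis. Section~\ref{s7} constructs a normal
Szeg\H{o} measure with $\norm{\varphi_n''}/n^2$ unbounded. This settles the question about higher derivatives
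left open in the first paragraph of \cite{MFS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalities}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $dm=d\theta/2\pi$, $\norm{\,\cdot\,}_p$ for the norm of $L^p(dm)$, and
$P_\zeta(\xi)=(1-\abs\zeta^2)/\abs{\xi-\zeta}^2$ for the Poisson kernel. When the degree is clear, the zeros are
denoted by $\zeta_k$, and $d_k=1-\abs{\zeta_k}^2$. By \cite[Prop.~1.1]{MFS} and the remarks after it,
\begin{equation}\label{X}
\norm{\varphi_n'}^2=n^2+X_n^2,\qquad X_n\equiv\norm{(\varphi_n^*)'}=\norm{z\varphi_n'-n\varphi_n}
\end{equation}
so normality means $X_n=o(n)$. The Bernstein--Szeg\H{o} measure $\abs{\varphi_n}^{-2}dm$ has the same moments as
$\mu$ up to order $n$ \cite[Thm.~1.7.8]{OPUC1}. In particular, the norms of all derivatives of $\varphi_n$ depend
only on $\alpha_0,\dots,\alpha_{n-1}$.

Define
\begin{equation}\label{defs}
b_n=\f{\varphi_n}{\varphi_n^*},\qquad H_n=\f{z\varphi_n'}{\varphi_n},\qquad
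u_n(z)=\sum_{k=1}^n\f{1-\abs{z\zeta_k}^2}{\abs{1-\bar\zeta_kz}^2}
\end{equation}
with $u_0=0$. The function $u_n$ is harmonic near $\ol\bbD$. On $\partial\bbD$, one has (see \cite{GK} and
\cite[Sect.~2]{MFS})
\begin{equation}\label{u}
u_n=\sum_{k=1}^nP_{\zeta_k}=2\Real H_n-n=\f{d}{d\theta}\arg b_n
=\abs{\varphi_n}^{-2}\sum_{j=0}^{n-1}\abs{\varphi_j}^2
\end{equation}
By \cite[Thm.~2.5]{MFS} and the Bernstein--Szeg\H{o} approximation,
\begin{equation}\label{umom}
\int u_n\,dm=n,\qquad\norm{u_n-n}_2^2=2X_n^2,\qquad\norm{H_n-n}_2=X_n
\end{equation}

We also need Khrushchev's formula \cite[Thm.~3]{Kh}. If $s_n$ is the Schur function with Schur parameters
$\alpha_n,\alpha_{n+1},\dots$, then for $z\in\bbD$,
\begin{equation}\label{Kh}
\omega_n(z)\equiv\int P_z\,\abs{\varphi_n}^2\,d\mu=\f{1-\abs{zb_n(z)s_n(z)}^2}{\abs{1-zb_n(z)s_n(z)}^2}
\end{equation}

By \eqref{umom}, the next lemma applies to every normal measure. The fact that a nearly linear phase of $b_n$
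keeps zeros away appears in \cite[Sect.~4]{BD}; we give a direct proof of the version we need.

\begin{lemma}\label{Lloc}
Suppose $H_n/n\to1$ in Lebesgue measure on $\partial\bbD$. Then there are sets $G_n\subset\partial\bbD$ with
$m(G_n)\to1$ and numbers $R_n\to\infty$ so that all zeros of $\varphi_n$ are at distance at least $R_n/n$ from
$G_n$, and
\begin{equation}\label{loc}
\f{\varphi_n(\xi e^{it/n})}{\varphi_n(\xi)}\to e^{it}
\end{equation}
uniformly for $\xi\in G_n$ and $t$ in compact subsets of $\bbC$.
\end{lemma}

\begin{proof}
The probability densities $u_n/n$ tend to $1$ in measure, and hence in $L^1(dm)$. By the Hardy--Littlewood
maximal inequality, there are $\eta_n\to0$ and sets $G_n$ with $m(G_n)\to1$ such that
\begin{equation}\label{max}
\abs{H_n(\xi)-n}\leq\eta_nn,\qquad\int_I\abs{u_n-n}\,dm\leq\eta_nn\,m(I)
\end{equation}
for all $\xi\in G_n$ and all closed arcs $I$ containing $\xi$.

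Fix $\xi\in G_n$ and let $\beta=\xi^{-n}b_n(\xi)$. The derivative of the argument of $z^{-n}b_n(z)$ along the
circle is $u_n-n$, so
\[
\abs{b_n(z)-\beta z^n}\leq2\eta_nn\abs{z-\xi}
\]
on $\partial\bbD$. By the maximum principle for $(b_n(z)-\beta z^n)/(z-\xi)$, this holds on $\ol\bbD$. If
$\zeta$ is a zero and $x=n\abs{\zeta-\xi}\leq n/2$, we get $e^{-2x}\leq\abs\zeta^n\leq2\eta_nx$. This gives the
first assertion, with some $R_n\leq n/2$ tending to infinity.

Let $r=1-R_n/n$. Then $\abs{1-\bar\zeta_kr\xi}\leq2\abs{\xi-\zeta_k}$. Also, $u_n(r\xi)$ is an average of means
of $u_n$ over arcs centered at $\xi$. Thus, by \eqref{defs} and \eqref{max},
\[
\sum_k\f1{\abs{\xi-\zeta_k}^2}\leq\f{4u_n(r\xi)}{1-r}\leq\f{4(1+\eta_n)n^2}{R_n}
\]
With $v=e^{it/n}-1$, the left side of \eqref{loc} is therefore
\[
\prod_k\biggl(1+\f{v\xi}{\xi-\zeta_k}\biggr)=\exp\bigl(vH_n(\xi)+O(1/R_n)\bigr)
\]
which tends to $e^{it}$ by \eqref{max}.
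\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Normality and the Moduli of the Zeros}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The main step in the proof of Theorem~\ref{Tmain} is a one-sided bound for $u_n$.

\begin{proposition}\label{Pkey}
For every $\mu$, every $n\geq1$, and every $A\geq20$,
\begin{equation}\label{key}
\int\Bigl(u_n-\Bigl(1+\f{17}A\Bigr)n\Bigr)_+^2\,dm\leq6A^2n^2\tau_n
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Tmain} given Proposition~\ref{Pkey}]
All terms in \eqref{double} have positive real part, which gives the first inequality in \eqref{twosided}. For
the second, let $g=u_n/n-1$ and $B=\norm{g_+}_2$. By \eqref{key}, $B\leq17/A+A\sqrt{6\tau_n}$. Since
$g\geq-1$ and $\int g\,dm=0$,
\[
\int g_-^2\,dm\leq\int g_-\,dm=\int g_+\,dm\leq B
\]
So $2X_n^2/n^2\leq B^2+B$ by \eqref{umom}. The choice $A=20\max(1,\tau_n^{-1/4})$ proves \eqref{twosided}.
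Since \eqref{crit} implies $\tau_n\to0$, it implies normality.

Conversely, let $\mu$ be normal and take $G_n$ from Lemma~\ref{Lloc}. Fix $A>0$ and let $n$ be large. If
$d_k<A/n$, let $I_k$ be the arc of length $d_k$ centered at $\zeta_k/\abs{\zeta_k}$. On $I_k$, we have
$\abs{\xi-\zeta_k}\leq2d_k$. Hence $I_k$ does not meet $G_n$, and $P_{\zeta_k}\geq1/(4d_k)$ on $I_k$, so that
$\int_{I_k}P_{\zeta_k}^2\,dm\geq1/(32\pi d_k)$. The other zeros contribute at most $n^2/A$ to $Z_n$. Since
$\sum_kP_{\zeta_k}^2\leq u_n^2$,
\[
\f{Z_n}{n^2}\leq\f1A+32\pi\int_{\partial\bbD\setminus G_n}\Bigl(\f{u_n}n\Bigr)^2dm
\]
The integral tends to zero because $u_n/n\to1$ in $L^2(dm)$ and $m(G_n)\to1$. As $A$ is arbitrary, \eqref{crit}
follows.
\end{proof}

To prove the proposition, we follow $u_j(z)$ as $j$ increases, at a fixed point $z$ inside the disk. The first
lemma says that, up to an error which does not accumulate, the increments are the $\omega_j(z)$ of \eqref{Kh}.
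It is a resolvent version of Simon's comparison \cite{SimCD} of the CD kernel with the zero counting measure. The
second lemma says that, once $u_j(z)$ is large, an increment can be much larger than $1$ only if there are zeros
close to the circle.

\begin{lemma}\label{Ltrace}
If $z\in\bbD$ and $h=1-\abs z^2$, then for all $n\geq0$,
\begin{equation}\label{trace}
\biggl|u_n(z)-\sum_{j=0}^{n-1}\omega_j(z)\biggr|\leq\f8h
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be multiplication by the variable on $L^2(d\mu)$, let $\Pi$ be the projection onto the
polynomials of degree less than $n$, and let $\mathcal A$ be the restriction of $\Pi\mathcal U$ to the range of
$\Pi$. Then $\mathcal A$ is a contraction with characteristic polynomial $\Phi_n$. On the range of $\Pi$, the
operator $\mathcal U-\mathcal A$ has rank one, and
\[
\Pi(1-\bar z\mathcal U)^{-1}-(1-\bar z\mathcal A)^{-1}
=\bar z\,\Pi(1-\bar z\mathcal U)^{-1}(\mathcal U-\mathcal A)(1-\bar z\mathcal A)^{-1}
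\]
The right side has rank at most one, and the left side has norm at most $2/(1-\abs z)\leq4/h$. So the trace has
modulus at most $4/h$. Since $2\Real(1-v)^{-1}=1+(1-\abs v^2)/\abs{1-v}^2$, twice the real part of this trace is
$\sum_{j<n}\omega_j(z)-u_n(z)$.
\end{proof}

\begin{lemma}\label{Lincr}
Let $j\geq1$, $z\in\bbD$, and $h=1-\abs z^2$. Define, with the sum over the zeros of $\varphi_j$,
\[
V_j(z)=\sum_{k=1}^j\f{h}{d_k\abs{1-\bar\zeta_kz}^2}
\]
Then
\begin{equation}\label{incr}
\omega_j(z)\leq1+\f8{hu_j(z)}+\f{16V_j(z)}{u_j(z)^2}
\end{equation}
and, for $0\leq r<1$,
\begin{equation}\label{Vint}
\int V_j(r\xi)\,dm(\xi)\leq Z_j
\end{equation}
\end{lemma}

\begin{proof}
Put $q_k=\abs{1-\bar\zeta_kz}^{-2}$ and $t=h\sum_kd_kq_k$. Then
$\abs{b_j(z)}^2=\prod_k(1-hd_kq_k)\leq e^{-t}$, so \eqref{Kh} gives
\[
\omega_j(z)\leq\f{1+\abs{b_j(z)}}{1-\abs{b_j(z)}}\leq\coth\f t4\leq1+\f4t
\]
On the other hand, $1-\abs{z\zeta_k}^2\leq d_k+h$, so by the Schwarz inequality,
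\[
u_j(z)\leq\f th+h\sum_kq_k\leq\f th+\sqrt{tV_j(z)}
\]
One of the last two terms is at least $u_j(z)/2$, and either alternative gives \eqref{incr}. Finally,
\eqref{Vint} follows from
$\int\abs{1-\bar\zeta_kr\xi}^{-2}\,dm(\xi)=(1-r^2\abs{\zeta_k}^2)^{-1}\leq(1-r^2)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pkey}]
Since $\int P_{\zeta_k}^2\,dm\leq2/d_k$, we have $\int u_n^2\,dm\leq2nZ_n$. This proves \eqref{key} for
$n\leq A^2$, so suppose $n>A^2$. To each level $\lambda\geq n/A$, we attach a radius $r\in(0,1)$ by
\[
h=1-r^2=\f A\lambda
\]
We claim that, for $\abs z=r$,
\begin{equation}\label{inside}
u_n(z)\leq2\lambda+\Bigl(1+\f8A\Bigr)n+\f{16}{\lambda^2}\sum_{j=1}^{n-1}V_j(z)
\end{equation}
Let $i$ be the largest index in $\{0,\dots,n\}$ with $u_i(z)<\lambda$; it exists since $u_0=0$. If $i=n$, the
claim is clear. Otherwise, use \eqref{trace} for both $n$ and $i$, together with
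$\omega_i(z)\leq\sup P_z\leq4/h$, to get
\[
u_n(z)\leq u_i(z)+\f{20}h+\sum_{i<j<n}\omega_j(z)
\]
Here $20/h\leq\lambda$. Each $j$ in the sum has $u_j(z)\geq\lambda$, so \eqref{incr} yields \eqref{inside}.

Now let $\xi\in\partial\bbD$, and let $\zeta_k$ denote the zeros of $\varphi_n$. If $d_k\geq Ah=A^2/\lambda$,
then $\abs{1-\bar\zeta_k\xi}\geq d_k/2\geq A(1-r)/2$. Thus
$\abs{1-\bar\zeta_kr\xi}\leq(1+2/A)\abs{1-\bar\zeta_k\xi}$, and $P_{\zeta_k}(\xi)$ is at most $(1+2/A)^2$ times
the $k$th term of $u_n(r\xi)$. Therefore,
\begin{equation}\label{return}
u_n(\xi)\leq\Bigl(1+\f2A\Bigr)^2u_n(r\xi)+\sum_{k:\,d_k<A^2/\lambda}P_{\zeta_k}(\xi)
\end{equation}
For $A\geq20$, we have $(1+2/A)^2\leq\f54$ and $(1+2/A)^2(1+8/A)\leq1+14/A$. So \eqref{Vint}--\eqref{return} imply
\[
\int\Bigl(u_n-\Bigl(1+\f{14}A\Bigr)n-3\lambda\Bigr)_+dm
\leq\f{20}{\lambda^2}\sum_{j=1}^{n-1}Z_j+\#\Bigl\{k\Bigm|\lambda<\f{A^2}{d_k}\Bigr\}
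\]
The radius no longer appears, and we integrate in $\lambda$ from $n/A$ to $\infty$. The result is
\[
\f16\int\Bigl(u_n-\Bigl(1+\f{17}A\Bigr)n\Bigr)_+^2\,dm\leq\f{20A}n\sum_{j=1}^{n-1}Z_j+A^2Z_n
\]
Since $20A\leq A^2$, this proves \eqref{key}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Majorants of the Verblunsky Coefficients}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The sum $M_n$ occurs at the end of \cite[Sect.~6]{MFS} as a pointwise bound for $u_n$. That bound gives normality
when $M_n/n\to1$. To reach $M_n=o(n^2)$, we differentiate the Szeg\H{o} recursion, as in \cite{MFS}, and use the
orthogonality of the resulting terms.

\begin{proposition}\label{Prec}
If $\abs{\alpha_j}\leq a_j<1$ for all $j$, then
\begin{equation}\label{rec}
X_n^2\leq\sum_{k=0}^{n-1}(k+1)^2a_k^2\,\prod_{j=k}^{n-1}\f{1+a_j}{1-a_j}
\end{equation}
\end{proposition}

\begin{proof}
With $\rho_n=(1-\abs{\alpha_n}^2)^{1/2}$, the derivative of
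$\rho_n\varphi_{n+1}^*=\varphi_n^*-\alpha_nz\varphi_n$ can be written
\[
\rho_n(\varphi_{n+1}^*)'=\bigl[(\varphi_n^*)'-\alpha_n(z\varphi_n'-n\varphi_n)\bigr]-(n+1)\alpha_n\varphi_n
\]
The polynomial in brackets has degree less than $n$, so it is orthogonal to $\varphi_n$. By \eqref{X}, its norm
is at most $(1+a_n)X_n$. Hence
\[
X_{n+1}^2\leq\f{(1+a_n)^2X_n^2+(n+1)^2a_n^2}{1-a_n^2}\leq\f{1+a_n}{1-a_n}\,\bigl(X_n^2+(n+1)^2a_n^2\bigr)
\]
Since $X_0=0$, induction gives \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmon}]
Let $L_n=\prod_{j<n}(1+a_j)/(1-a_j)$, so $M_n=L_n\sum_{k<n}L_k^{-1}$. Clearly, (a) implies (b).

(b) $\Rightarrow$ (c). If $\alpha_j=a_j$, the recursion at $z=1$ gives $\varphi_n(1)^2=1/L_n$. By \eqref{u},
\[
M_n=u_n(1)\leq\sum_k\f{1+\abs{\zeta_k}}{1-\abs{\zeta_k}}\leq4Z_n
\]
and this is $o(n^2)$ by Theorem~\ref{Tmain}.

(c) $\Rightarrow$ (a). By monotonicity, $L_k/L_{\lfloor k/2\rfloor}\geq e^{ka_k}$. Also,
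$(k+1)^2a_k^2\leq(1+ka_k)^2\leq2e^{ka_k}$. So \eqref{rec} gives
\[
X_n^2\leq2L_n\sum_{k<n}L_{\lfloor k/2\rfloor}^{-1}\leq4M_n=o(n^2)\qedhere
\]
\end{proof}

\begin{example}\label{Ecrit}
If $a_n=1/(n+2)$, then $M_n\geq L_n=\f12(n+1)(n+2)$, so the measure with $\alpha_n=1/(n+2)$ is not normal. (It is
$\f12(m+\delta_1)$, one of the examples in \cite[Sect.~7]{MFS}.) If instead $a_n=n^{-1}(1-1/\log n)$ for large
$n$, then $M_n=O(n^2/\log^2n)$, and all measures with $\abs{\alpha_n}\leq a_n$ are normal. \qed
\end{example}

\begin{proof}[Proof of Theorem~\ref{Tlog}]
Necessity of $\alpha_n\to0$ is in \eqref{old}, and Example~\ref{Ecrit} handles $c=1$. Suppose that \eqref{log}
holds and $a_j\equiv\abs{\alpha_j}\to0$. Pick $c'\in(c,1)$. Since
$\log\f{1+a_j}{1-a_j}=(2+o(1))a_j$, the product in \eqref{rec} is at most $C'(n/(k+1))^{2c'}$. Thus
\[
\f{X_n^2}{n^2}\leq C'\sum_{k<n}\Bigl(\f{k+1}n\Bigr)^{2-2c'}a_k^2
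\leq4C'\sum_{l:\,2^l\leq n}\Bigl(\f{2^l}n\Bigr)^{2-2c'}\veps_l
\]
where $\veps_l$ is the sum of $a_k^2$ over $2^l\leq k+1<2^{l+1}$. The sum of $a_k$ over such a block is bounded,
by \eqref{log}, so $\veps_l\to0$. Since $c'<1$, the right side tends to zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Doubling Measures}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we prove Theorem~\ref{Tdoub}. The first part does not use doubling.

\begin{proof}[Proof of Theorem~\ref{Tdoub}{\rm(a)}]
Let $\sigma_n$ put mass $(\sum_{j<n}\abs{\varphi_j}^2)^{-1}=(u_n\abs{\varphi_n}^2)^{-1}$ at each of the $n$
points of $\partial\bbD$ where $b_n=1$. By Szeg\H{o} quadrature \cite{JNT}, $\sigma_n$ and $\mu$ agree on
trigonometric polynomials of degree less than $n$.

We recall how this gives a Markov--Stieltjes inequality. Let $F$ be the periodic, right continuous function of
mean zero with $dF=d\mu-d\sigma_n$. It is nonzero and orthogonal to the trigonometric polynomials of degree less
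than $n$, so it changes sign at least $2n$ times. Since $F$ is nondecreasing between nodes, it must jump from
positive to negative at every node. Hence, between two consecutive nodes, $\abs F$ is at most the larger of their
masses.

Fix a large $T$, let $n=\lceil T/h\rceil$, and let $\xi=e^{i\theta}$ lie in the set $G_n$ of Lemma~\ref{Lloc}.
By \eqref{loc} and its derivative in $t$, as $h\downarrow0$, we have
$\abs{\varphi_n}=(1+o(1))\abs{\varphi_n(\xi)}$ and $u_n=(1+o(1))n$ on $[\theta-2h,\theta+2h]$. So the nodes in
this arc have spacing $(2\pi+o(1))/n$ and masses $(1+o(1))/(n\abs{\varphi_n(\xi)}^2)$. It follows that, for small
$h$, both arcs in \eqref{sym} have $\mu$-measure
\[
\f{T/2\pi+O(1)}{n\abs{\varphi_n(\xi)}^2}
\]
with an absolute constant in the $O(1)$. Since $m(G_n)\to1$ and $T$ is arbitrary, \eqref{sym} holds.
\end{proof}

For the rest of the section, $\mu$ is doubling, constants may depend on $\mu$, and $\abs{\theta-t}$ denotes
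distance on the circle. Let
\[
W_n(\theta)=\pi n\,\mu([\theta-\tfrac1n,\theta+\tfrac1n]),\qquad
\Gamma_n(\theta)=\int\kappa_n(\theta-t)\abs{\varphi_n(e^{it})}^2\,d\mu(t)
\]
where $\kappa_n(t)=n(1+n\abs t)^{-2}$. Then $\int\Gamma_n\,dm\leq C$ and, for some $s>0$,
\begin{equation}\label{slow}
\f{W_n(t)}{W_n(\theta)}\leq C(1+n\abs{\theta-t})^s,\qquad
\f{\Gamma_n(t)}{\Gamma_n(\theta)}\leq(1+n\abs{\theta-t})^2
\end{equation}
Fix an integer $N\geq s+2$, put $l=\lceil n/N\rceil$, and define the Jackson kernels
\[
q_n(t)=\biggl(\f{\sin(lt/2)}{l\sin(t/2)}\biggr)^{2N},\qquad J_n=\f{q_n}{\int q_n\,dm}
\]
They have degree at most $n$, and $q_n(t)\leq\min\{1,C(1+n\abs t)^{-2N}\}$. The next lemma is a local form of
the Nikolskii and Bernstein inequalities for doubling weights; compare Mastroianni and Totik \cite{MT}.

\begin{lemma}\label{LNik}
For every $k\geq0$,
\begin{equation}\label{Nik}
W_n(\theta)\,\abs{\partial_\theta^k\varphi_n(e^{i\theta})}^2\leq C_kn^{2k}\,\Gamma_n(\theta)
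\end{equation}
\end{lemma}

\begin{proof}
The trigonometric polynomial $S(t)=\varphi_n(e^{it})q_n(t-\theta)$ has degree at most $2n$. By Bernstein's
inequality, $\abs S\geq\f12\norm S_\infty$ on some arc $I$ of length $1/(2n)$. For $t\in I$, doubling gives
$W_n(\theta)\leq Cn\mu(I)(1+n\abs{\theta-t})^s$. Thus
\[
W_n(\theta)\norm S_\infty^2\leq\f{4W_n(\theta)}{\mu(I)}\int_I\abs S^2\,d\mu\leq C\Gamma_n(\theta)
\]
Since $q_n(0)=1$, Leibniz's rule, Bernstein's inequality, and induction on $k$ give
$\abs{\partial_\theta^k\varphi_n(e^{i\theta})}\leq C_kn^k\norm S_\infty$.
\end{proof}

As in proofs of Rakhmanov's theorem (see \cite[Ch.~9]{OPUC2}), we now compare $d\mu$ with
$\abs{\varphi_n}^{-2}dm$, but we do so on arcs of length $O(1/n)$.

\begin{lemma}\label{Lflat}
Let $\mu$ be doubling and obey \eqref{sym}. Put
\[
Q_n(\theta)=\int J_n(\theta-t)\abs{\varphi_n(e^{it})}^2\,d\mu(t)
\]
Then $\norm{Q_n-1}_1\to0$, and $H_n/n\to1$ in Lebesgue measure.
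\end{lemma}

\begin{proof}
Extend $\mu$ periodically to $\bbR$ and rescale:
\[
\nu_{n,\theta}(E)=\f{2\pi n\,\mu(\theta+E/n)}{W_n(\theta)},\qquad
p_{n,\theta}(t)=W_n(\theta)\abs{\varphi_n(e^{i(\theta+t/n)})}^2
\]
Note that $\nu_{n,\theta}([-1,1])=2$. Apply \eqref{sym} with $h=1/(Ln)$ at the points $\theta+jh$,
$\abs j\leq L^2$, and let $L=L(n)\to\infty$ sufficiently slowly. This yields sets $\Omega_n$ with
$m(\Omega_n)\to1$ such that $\nu_{n,\theta_n}$ tends vaguely to Lebesgue measure whenever
$\theta_n\in\Omega_n$.

Let $\tilde J_n(t)=J_n(t/n)/(2\pi n)$ on $(-\pi n,\pi n]$, and $0$ elsewhere. Then
$\tilde J_n(t)\leq C(1+\abs t)^{-2N}$, and $\tilde J_n$ tends locally uniformly to a probability density $J$ that
is positive almost everywhere. By \eqref{slow}, $\nu_{n,\theta}([t,t+1])\leq C(1+\abs t)^s$. So, for
$\theta_n\in\Omega_n$, the Bernstein--Szeg\H{o} approximation gives
\begin{equation}\label{inv}
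\int\f{\tilde J_n}{p_{n,\theta_n}}\,dt=\int\tilde J_n\,d\nu_{n,\theta_n}\to1
\end{equation}
while $Q_n(\theta_n)=\int\tilde J_n\,p_{n,\theta_n}\,d\nu_{n,\theta_n}$.

Suppose that, along a subsequence, $\theta_n\in\Omega_n$ and $\Gamma_n(\theta_n)\leq K$. By \eqref{slow} and
\eqref{Nik}, the functions $p_{n,\theta_n}$ and their first two derivatives are locally uniformly bounded. Along a
further subsequence, they converge locally in $C^1$ to some $p\geq0$. By \eqref{inv} and Fatou's lemma,
\[
1+\liminf Q_n(\theta_n)\geq\int J\,\Bigl(p+\f1p\Bigr)\,dt\geq2
\]
and the last inequality is strict unless $p\equiv1$. Consequently, given $K$ and $\veps>0$, there is $\delta>0$
such that, for all large $n$ and all $\theta\in\Omega_n$ with $\Gamma_n(\theta)\leq K$:
\begin{itemize}
\item[(i)] $Q_n(\theta)\geq1-\veps$;
\item[(ii)] if $Q_n(\theta)\leq1+\delta$, then $\abs{p_{n,\theta}'(0)/p_{n,\theta}(0)}\leq\veps$.
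\end{itemize}
Now $m(\{\Gamma_n>K\})\leq C/K$. So (i) shows that $(1-Q_n)_+\to0$ in measure, and hence in $L^1$. Since
$\int Q_n\,dm=1$, we get $\norm{Q_n-1}_1\to0$. The quotient in (ii) equals $-2\Ima H_n(e^{i\theta})/n$, so
$\Ima H_n/n\to0$ in measure.

On $\partial\bbD$, $\ol{H_n}/n$ agrees with $\f1n\sum_k(1-\bar\zeta_kz)^{-1}$. This function is analytic on
$\ol\bbD$, has real part at least $\f12$, and equals $1$ at $z=0$. The imaginary part of its logarithm is bounded
and tends to $0$ in measure. The real part of the logarithm has the same $L^2(dm)$ norm as the imaginary part.
Thus $H_n/n\to1$ in measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tdoub}{\rm(b)}]
By part (a), it suffices to show that \eqref{sym} implies \eqref{higher}. By Lemma~\ref{Lflat},
Lemma~\ref{Lloc} applies; let $B_n=\partial\bbD\setminus G_n$. We have $\kappa_n\leq C\kappa_n*J_n$, with
convolution taken with respect to $dm$, so $\Gamma_n\leq C\kappa_n*Q_n$. Hence
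\begin{equation}\label{bad}
\int_{B_n}\Gamma_n\,dm\leq Cm(B_n)+C\norm{Q_n-1}_1\to0
\end{equation}

Let $D=z\,d/dz$ and $g_n=n^{-k}D^k\varphi_n-\varphi_n$. Differentiating \eqref{loc}, we see that
$\abs{g_n}\leq o(1)\abs{\varphi_n}$ at all points within distance $1/n$ of $G_n$. At any other point $e^{it}$,
\eqref{Nik} and \eqref{slow} give
\[
\abs{g_n(e^{it})}^2\leq Cn\int_{\abs{\theta-t}\leq1/n}\f{\Gamma_n(\theta)}{W_n(\theta)}\,dm(\theta)
\]
and the arc of integration lies in $B_n$. Integrating against $d\mu(t)$ and using Fubini's theorem,
\[
\norm{g_n}^2\leq o(1)+C\int_{B_n}\Gamma_n\,dm
\]
which tends to zero by \eqref{bad}. This holds for every $k$, and
$z^k\varphi_n^{(k)}=D(D-1)\cdots(D-k+1)\varphi_n$, so \eqref{higher} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Nonnormal Bounded Szeg\H{o} Weight}\label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Every Szeg\H{o} measure obeys \eqref{sym}. Here we show that an upper bound on the weight cannot replace doubling.

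\begin{theorem}\label{Tbdd}
There is a probability measure $w\,dm$, with $w$ bounded and $\log w\in L^1(dm)$, such that
$\limsup n^{-\gamma}\norm{\varphi_n'}=\infty$ for every $\gamma$.
\end{theorem}

\begin{remark}
Theorem~5.1 of \cite{MFS} states that such measures are normal. Its proof uses convergence of $\Phi_n^*$ in
$L^2(dm)$, whereas the Szeg\H{o} condition only provides convergence in $L^2(w\,dm)$. That proof is valid if $w$
is also bounded away from zero. By Theorem~\ref{Tdoub}, the statement holds for all doubling $w$, which includes
the Jacobi-type weights to which it is applied in \cite{MFS}.
\end{remark}

\begin{proof}
For $j\geq1$, let $\ell_j=4^{-j}$ and $\delta_j=\exp(-2^j)$. Choose disjoint arcs $I_j$ of length $\ell_j$, and
let $I_j'\subset I_j$ be the concentric arc of length $\delta_j$. Up to a normalizing constant, let
$w=\delta_j^3$ on $I_j\setminus I_j'$ and $w=1$ elsewhere. Since $\sum_j\ell_j\log(1/\delta_j)<\infty$, we have
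$\log w\in L^1$.

Let $j$ be large, rotate so that $I_j$ is centered at $1$, and put
\[
n=\ell_j^{-3},\qquad P(z)=(z-1)\Bigl(\f{1+z}2\Bigr)^{n-1}
\]
For $\abs\theta\leq\pi$, we have $\abs{P(e^{i\theta})}\leq\abs\theta e^{-(n-1)\theta^2/8}$. So $I_j'$ and
$I_j\setminus I_j'$ each contribute $O(\delta_j^3)$ to $\norm P^2$, and the rest of the circle contributes
$O(e^{-c/\ell_j})=O(\delta_j^3)$. Since $n\delta_j\to0$, we have $\abs{P'}\geq\f12$ on $I_j'$, so
$\norm{P'}^2\geq c\delta_j$. Expanding $P$ in the $\varphi_i$ and using the Schwarz inequality, we find
\[
\sum_{i=0}^n\norm{\varphi_i'}^2\geq\f{\norm{P'}^2}{\norm P^2}\geq c\,\delta_j^{-2}=c\exp(2n^{1/6})
\]
As this holds for infinitely many $n$, the norms $\norm{\varphi_i'}$ are not polynomially bounded.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Second Derivatives}\label{s7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For doubling measures, normality implies \eqref{higher}. In general, it does not even give the right order of
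growth for $\varphi_n''$.

\begin{theorem}\label{Tsec}
There is a normal measure with $\alpha_n=O(n^{-2/3})$, and so in the Szeg\H{o} class, for which
\[
\limsup_{n\to\infty}\f{\norm{\varphi_n''}}{n^2}=\infty
\]
\end{theorem}

We will use long blocks of equal coefficients. If $\alpha_j\equiv-a$, the ends of the support contribute about
$Na^2$ to $\norm{\varphi_N'/N}^2$ and about $N^3a^4$ to $\norm{\varphi_N''/N^2}^2$. For $a=N^{-2/3}$, the first
is small and the second is large. The precise statement is:

\begin{lemma}\label{Lblock}
Fix $p\geq1$, real $\alpha_0,\dots,\alpha_{p-1}$ in $(-1,1)$, and $\veps>0$. Let $\alpha_j=-N^{-2/3}$ for
$p\leq j<p+N$. If $N$ is large enough, then
\begin{gather}
\max_{p\leq j\leq p+N}\f{X_j}j\leq\f{X_p}p+\veps,\qquad\f{X_{p+N}}{p+N}\leq\veps\label{block1}\\
\norm{\varphi_{p+N}''}\geq\veps^{-1}(p+N)^2\label{block2}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Tsec} given Lemma~\ref{Lblock}]
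Start with $p_1=1$ and $\alpha_0=0$. At step $l$, apply the lemma with $p=p_l$, $\veps=1/l$, and a sufficiently
large $N_l\geq p_l$, and set $p_{l+1}=p_l+N_l$. Since $p_{l+1}\leq2N_l$, we have $\alpha_n=O(n^{-2/3})$. For
$l\geq2$ and $p_l\leq j\leq p_{l+1}$, \eqref{block1} gives $X_j/j\leq2/(l-1)$, so the measure is normal. By
\eqref{block2}, $\norm{\varphi_n''}\geq ln^2$ for $n=p_{l+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lblock}]
Let $a=N^{-2/3}$ and $\rho=(1-a^2)^{1/2}$. We may take $\alpha_j=-a$ for all $j\geq p$. Constants below depend
only on $\alpha_0,\dots,\alpha_{p-1}$.

\smallskip
{\it Step 1: The measure.} The Schur function $s$ with all parameters equal to $-a$ obeys
$(1-z)s=-a(1-zs^2)$, so $\abs{1-z}\abs s\leq2a$ on $\bbD$. With the principal square root and
$\sigma=z^{1/2}s$, the equation becomes
\[
z^{-1/2}-z^{1/2}=-a(\sigma^{-1}-\sigma)
\]
For $0<\abs v<1$, $\Real(v^{-1}-v)$ has the sign of $\Real v$, so $\Real\sigma\leq0$. Also,
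$\abs{zs-\sigma}\leq\abs{1-z}\abs s\leq2a$. Hence $\abs{1-zs}\geq1-2a$. The coefficients are real, so $b_p(1)=1$
and $\abs{(b_p-1)s}\leq Ca$. Thus, uniformly on $\bbD$,
\[
1-zb_ps=(1+O(a))(1-zs)
\]
By \eqref{Kh}, $\omega_p$ is bounded, and $\abs{\varphi_p}^2d\mu=(1+O(a))w_a\,dm$, where
$w_a=(1-\abs s^2)/\abs{1-zs}^2$ is the Geronimus weight. With $S=\sin(\theta/2)$ and $0<\theta<2\pi$, this weight
is $\sqrt{S^2-a^2}/((1-a)S)$ where $S>a$, and zero elsewhere \cite[Example~1.6.12]{OPUC1}.

Parametrize the support by $x\in(0,\pi)$, where
\[
y\equiv\cos x=\rho^{-1}\cos\f\theta2,\qquad S^2=a^2+\rho^2\sin^2x,\qquad\f{d\theta}{dx}=\f{2\rho\sin x}S\leq2
\]
With $E_j=e^{-ij\theta/2}\varphi_j(e^{i\theta})$, we obtain
\begin{equation}\label{dmu}
d\mu=(1+O(a))\,\f{\sin^2x}{S^2}\,\f{dx}{\pi\abs{E_p}^2}
\end{equation}
Here $E_p$ is a fixed smooth function of $\theta\in[0,2\pi]$ without zeros.

\smallskip
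{\it Step 2: The polynomials.} For $j\geq p$, the Szeg\H{o} recursion reads
$\rho E_{j+1}=e^{i\theta/2}E_j+ae^{-i\theta/2}\ol{E_j}$. As a real linear map of $\bbC$, $E_j\mapsto E_{j+1}$ has
determinant $1$ and trace $2y$. So, in terms of Chebyshev polynomials,
\begin{equation}\label{cheb}
E_{p+n}=T_n(y)E_p+U_{n-1}(y)\,Y=e^{inx}E_p+U_{n-1}(\cos x)\,R
\end{equation}
where
\[
Y=\rho^{-1}\bigl(iSE_p+ae^{-i\theta/2}\ol{E_p}\bigr),\qquad R=Y-iE_p\sin x
\]

\smallskip
{\it Step 3: First derivatives.} The function $\gamma=S/\rho-\sin x$ obeys $0\leq\gamma\leq a/\rho$ and
$\abs{\partial_x\gamma}=\rho\gamma\abs{\cos x}/S\leq a/S$. Moreover, $\int_0^\pi a^2S^{-2}\,dx=\pi a$. Since
$R=i\gamma E_p+\rho^{-1}ae^{-i\theta/2}\ol{E_p}$, it follows that
\[
\abs R\leq Ca,\qquad\int_0^\pi\abs{\partial_xR}^2\,dx\leq Ca
\]
Next, $U_{n-1}(\cos x)$ is a sum of $n$ distinct exponentials $e^{ijx}$ with $\abs j<n$. So it is bounded by $n$,
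and its derivative has $L^2(dx)$ norm $O(n^{3/2})$. By \eqref{dmu} and \eqref{cheb}, for $1\leq n\leq N$,
\begin{align*}
2\norm{\partial_\theta E_{p+n}}
&=(1+O(a))\biggl(\int_0^\pi\f{\abs{\partial_xE_{p+n}}^2}{\abs{E_p}^2}\,\f{dx}\pi\biggr)^{1/2}\\
&\leq n+C(1+na^{1/2}+n^{3/2}a)\leq(1+CN^{-1/6})\,n+C
\end{align*}
Since $z\varphi_j'-j\varphi_j$ is orthogonal to $\varphi_j$, we have
$\norm{\partial_\theta E_j}^2=j^2/4+X_j^2$. Therefore,
\[
\f{X_{p+n}^2}{(p+n)^2}\leq C\bigl(N^{-1/6}+n^{-1}\bigr)
\]
This is at most $\veps^2$ for $n_0\leq n\leq N$, with $n_0$ independent of $N$. For each of the finitely many
$n<n_0$, continuity in the coefficients gives $X_{p+n}\to X_p$ as $a\to0$. This proves \eqref{block1}.

\smallskip
{\it Step 4: The second derivative.} By Markov's inequality, $\abs{T_N^{(j)}}\leq N^{2j}$ and
$\abs{U_{N-1}^{(j)}}\leq N^{2j+1}$ on $[-1,1]$. Also, $U_{N-1}''(1)=N(N^2-1)(N^2-4)/15$. So there is an absolute
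constant $c_0\in(0,1)$ such that $U_{N-1}''(y)\geq cN^5$ on the arc $I$ given by $0<x<c_0/N$.

Since $Na\to\infty$, both $S$ and $\theta$ are comparable to $a$ on $I$. By \eqref{dmu},
$\mu(I)\geq cN^{-3}a^{-2}=cN^{-5/3}$. Since $E_p(0)$ is real and nonzero,
$Y=E_p(0)(iS+a)+O(a^2)$ has modulus comparable to $a$ on $I$. So does $\partial_\theta y=-S/(2\rho)$. The
functions $\partial_\theta^2y$, $\partial_\theta Y$, and $\partial_\theta^2Y$ are bounded. Differentiating the
first formula in \eqref{cheb} twice, we get, on $I$,
\[
\partial_\theta^2E_{p+N}=U_{N-1}''(y)(\partial_\theta y)^2\,Y+O(N^4a^2+N^3a+N^2)
\]
The main term has modulus at least $cN^5a^3=cN^3$, and the error is $O(N^{8/3})$. Hence
$\norm{\partial_\theta^2E_{p+N}}\geq cN^{13/6}$. Finally,
$\abs{\partial_\theta^2E_j}\leq\abs{\varphi_j''}+j\abs{\varphi_j'}+j^2\abs{\varphi_j}$, and
$\norm{\varphi_{p+N}'}=O(N)$ by Step~3. Thus $\norm{\varphi_{p+N}''}\geq cN^{13/6}-O(N^2)$, which proves
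\eqref{block2}.
\end{proof}

\end{document}
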